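# A Landau–Zener formula for tangential avoided crossings, uniform in the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-level system $ih\psi'=(V(t)\sigma_3+\varepsilon\sigma_1)\psi$, where $V$ is smooth and has finitely many zeros, of maximal order $m_*$. Higuchi and Watanabe computed the transition probability for $\varepsilon\ll h^{m_*/(m_*+1)}$ and left open the critical regimes $\varepsilon\asymp h^{m/(m+1)}$, $m\ge2$. We prove one formula for the scattering matrix that holds uniformly for $0<\varepsilon\le1$, without analyticity and with an optimal error exponent, and we extend it to all orders in $h$. Its building blocks are given exactly by the spectral determinant of an anharmonic oscillator. For $m\ge 2$ the local transition amplitude has infinitely many zeros, all real and simple. In the regime of Higuchi and Watanabe we improve both of their error terms.

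## 1. Introduction and results

### 1.1 Setting

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Put $D(x)=e^{-ix\sigma_3}$ and $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. We consider
$$ih\psi'=(V(t)\sigma_3+\varepsilon\sigma_1)\psi \tag{1.1}$$
under the following hypothesis, which is slightly weaker than Conditions 1 and 2 of [HW].

**(H)** $V\in C^\infty(\mathbb R;\mathbb R)$, $V'\in L^1$, and $V(\pm\infty)\neq0$. The zeros $t_1>\dots>t_n$ of $V$ have finite orders $m_k\geq1$.

Write $V(t)\sim\varsigma_kc_k(t-t_k)^{m_k}$ near $t_k$, with $c_k>0$ and $\varsigma_k=\pm1$. Put
$$\delta_k=(h/c_k)^{\frac1{m_k+1}},\quad \lambda_k=\frac{\varepsilon\delta_k}{h},\quad m_*=\max_k m_k,\quad \delta_*=h^{\frac1{m_*+1}},\quad \mu=\varepsilon h^{-\frac{m_*}{m_*+1}}.$$
For $h\le1$ we have $\delta_k\le C\delta_*$ and $\lambda_k\le C\mu$.

Define $\phi_0\in(0,\pi)$ by $\cot\phi_0=V/\varepsilon$, and let $R_0=e^{-i\phi_0\sigma_2/2}$. The columns of $R_0$ are the upper and lower eigenvectors of the Hamiltonian. The vector $y=R_0^{-1}\psi$ satisfies
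$$iy'=(\omega_1\sigma_3-q_1\sigma_2)y,\qquad \omega_1=\frac{\sqrt{V^2+\varepsilon^2}}h,\qquad q_1=\frac{\phi_0'}2=\frac{-\varepsilon V'}{2(V^2+\varepsilon^2)}.$$
Let $U_1(t,t')$ be the propagator of this system. Since $q_1\in L^1$, the scattering matrix
$$S=\lim_{t\to+\infty,\ t'\to-\infty}D\Big(\int_{t_1}^t\omega_1\Big)^{-1}U_1(t,t')\,D\Big(\int_{t_n}^{t'}\omega_1\Big)\in SU(2) \tag{1.2}$$
exists. The transition probability of [HW] is $P=|S_{21}|^2$.

Definition (1.2) also applies to the model
$$i\psi'=(s^m\sigma_3+\lambda\sigma_1)\psi,\qquad\lambda>0. \tag{1.3}$$
Let $(a_m(\lambda),b_m(\lambda))$ be the first column of its scattering matrix, and put $\mathcal P_m=|b_m|^2$. For $m=1$ the classical Landau–Zener solution (see [SAN]) gives, with $\nu=\lambda^2/2$,
$$b_1=e^{-\pi\nu},\qquad a_1=\sqrt{1-e^{-2\pi\nu}}\;e^{-i\left(\pi/4+\nu\log\nu-\nu+\arg\Gamma(1-i\nu)\right)}. \tag{1.4}$$

### 1.2 Previous results

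Transversal crossings, where all $m_k=1$, are well understood. See Hagedorn [Ha], Joye [Jo], Colin de Verdière–Lombardi–Pollet [CLP] and Watanabe–Zerzeri [WZ]. Colin de Verdière [CdV] gives a uniform treatment that includes interference.

For tangential crossings, Watanabe [W] treated analytic $V$ with $\lambda_k\gg1$, and Higuchi [Hi] treated one crossing with $\lambda_k\ll1$. To my knowledge, the best results for several crossings are those of Higuchi and Watanabe [HW]. Put $\widetilde P=P$ if $\sum m_k$ is even, and $\widetilde P=1-P$ otherwise. Their main theorem states that, for $m_*\ge2$ and sufficiently small $\mu$ and $h$,
$$\widetilde P=C_*(h)\mu^2+O\Big(\mu^2\big(\mu+h^{\frac1{m_*(m_*+1)}}\big)\Big), \tag{1.5}$$
with an explicit $C_*(h)$. Their second theorem assumes analyticity and requires each $\lambda_k$ to be either small or large. They note that the regime $\lambda_k\asymp1$ with $m_k\ge2$ has not been treated.

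Oscillations of $\mathcal P_m$ were studied numerically and by the Dykhne–Davis–Pechukas approximation in [VS, LS]. Series formulas for cubic detuning appear in [KC].

### 1.3 New results

Put
$$M_k=\begin{pmatrix}a_{m_k}(\lambda_k)&-\varsigma_k\overline{b_{m_k}(\lambda_k)}\\ \varsigma_kb_{m_k}(\lambda_k)&\overline{a_{m_k}(\lambda_k)}\end{pmatrix},\qquad \Phi_k=\frac1h\int_{t_{k+1}}^{t_k}\sqrt{V^2+\varepsilon^2}\,dt,$$
$$\eta(h)=\inf_{w\in C_c^\infty(\mathbb R;\mathbb R)}\big(\|V'-w\|_{L^1}+h\|w'\|_{L^1}\big).$$
By density, $\eta(h)\to0$ as $h\to0$, and $\eta(h)\le h\|V''\|_{L^1}$ if $V''\in L^1$.

**Theorem 1 (all regimes).** *Assume (H). There are $C,h_0>0$ such that for all $0<h\le h_0$ and all $0<\varepsilon\le1$,*
$$\big\|S-M_1D(\Phi_1)M_2\cdots D(\Phi_{n-1})M_n\big\|\le C\,h^{\frac1{m_*+1}}\frac{\mu}{1+\mu^2}+C\varepsilon\eta(h).$$
*The last term can be omitted if $V''\in L^1$ or if $\varepsilon^2\le h$.*

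For every $m_*\ge2$ the exponent $1/(m_*+1)$ is optimal, even for $P$ (Proposition 8).

To go to higher order we use Berry's adiabatic iteration [B]:
$$\phi_j=\arctan(q_j/\omega_j),\qquad \omega_{j+1}=\sqrt{\omega_j^2+q_j^2},\qquad q_{j+1}=\phi_j'/2\qquad(j\ge1). \tag{1.6}$$
Let $\hat\omega_L$ equal $\omega_1$ on those intervals $|t-t_k|<\delta_k$ for which $\lambda_k\le1$, and $\omega_L$ elsewhere. Put
$$\Phi_k^L=\int_{t_{k+1}}^{t_k}\hat\omega_L\quad(1\le k<n),\qquad \Phi_0^L=\int_{t_1}^\infty(\hat\omega_L-\omega_1),\qquad\Phi_n^L=\int_{-\infty}^{t_n}(\hat\omega_L-\omega_1).$$

**Theorem 2 (all orders).** *Assume (H) and $V^{(j)}\in L^1$ for all $j\ge1$. Let $N\ge1$, and let $L$ be large enough. There are bounded matrix functions $M_{k,j}(\lambda)$, depending only on $L$ and the $(m_k+j)$-jet of $V$ at $t_k$, such that $M_k^{[N]}=\sum_{j=0}^{N-1}\delta_k^jM_{k,j}(\lambda_k)$ satisfy*
$$S=D(\Phi_0^L)M_1^{[N]}D(\Phi_1^L)\cdots M_n^{[N]}D(\Phi_n^L)+O\big(\delta_*^N\min(1,\mu)\big).$$
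*If $n=1$, there are bounded functions $p_j$ such that, for every $N\geq 1$,*
$$P=\mathcal P_{m_1}(\lambda_1)+\sum_{j=1}^{N-1}\delta_1^{2j}p_j(\lambda_1)+O\big(\delta_1^{2N}\min(1,\lambda_1^2)\big).$$
*Both estimates are uniform for $0<\varepsilon\le1$ and $0<h\le h_0$.*

Next we solve the model. Put
$$\theta=\frac\pi{2m+2},\qquad\alpha_m=\Big(\frac{m+1}2\Big)^{\frac1{m+1}}\Gamma\Big(\frac{m+2}{m+1}\Big).$$
For $m\geq2$ put also
$$\vartheta=\lambda^{1+\frac1m}\int_0^\infty\big(\sqrt{1+x^{2m}}-x^m\big)\,dx .$$

**Theorem 3 (exact local amplitudes).** *Let $m\ge2$. Let $0<E_1<E_2<\cdots$ be the eigenvalues of*
$$\mathcal H_m=-\frac{d^2}{dx^2}+x^{2m}+mx^{m-1}\quad\text{on }L^2(\mathbb R).$$
*There is an infinite sequence $0<\ell_1<\ell_2<\cdots$ such that, with*
$$\Delta=\prod_j\Big(1-\frac{e^{2i\theta}\lambda^2}{E_j}\Big),\qquad\Pi=\prod_j\Big(1-\frac{\lambda^2}{\ell_j^2}\Big),$$
*we have*
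$$\begin{aligned}a_m&=e^{2i\vartheta}\Delta,& b_m&=-2i\alpha_m\cos\theta\cdot\lambda\,\Pi&&(m\text{ even}),\\ a_m&=-2i\alpha_me^{i\theta}\lambda\,e^{2i\vartheta}\Delta,\quad& b_m&=\Pi&&(m\text{ odd}).\end{aligned}$$

The $\ell_j$ are the positive roots of $|a_m|=1$, so the spectrum of $\mathcal H_m$ determines them. Unlike $\mathcal P_1=e^{-\pi\lambda^2}$, the function $\mathcal P_m$ vanishes infinitely often.

Put $\gamma_k=2\alpha_m\cos\theta$ if $m=m_k$ is even, and $\gamma_k=2\alpha_me^{-i\varsigma_k\theta}$ if $m=m_k$ is odd.

**Corollary 4 (non-adiabatic regime).** *Assume (H) and $m_*\ge2$. For $\mu\le1$ and $h\le h_0$,*
$$\widetilde P=\Big|\sum_{k=1}^n\gamma_k\lambda_k\exp\Big(\frac{2i}h\int_{t_k}^{t_1}V\Big)\Big|^2+O\Big(\mu^2\big(\mu^2+h^{\frac1{m_*+1}}\big)\Big).$$

Deleting the terms with $m_k<m_*$ changes the square by $O(\mu^2h^{1/(m_*(m_*+1))})$ and leaves exactly $C_*(h)\mu^2$. So Corollary 4 implies (1.5) and improves both of its error terms.

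**Corollary 5 (critical regime).** *Assume (H).*

*(a) Let $t_k$ be the only zero of order $m=m_k$, and let $h\to0$ with $\lambda_k=\lambda$ fixed. If the number of zeros of odd order less than $m$ is even, then $P\to\mathcal P_m(\lambda)$. Otherwise $P\to1-\mathcal P_m(\lambda)$.*

*(b) Let $n=1$ and $m=m_1\ge2$, and let $V$ be even or odd about $t_1$. For each $j$ and all small $h$, the probability $P$ vanishes exactly at some $\varepsilon=(\ell_j+o(1))\,c_1^{1/(m+1)}h^{m/(m+1)}$.*

The errors in Theorems 1 and 2 are additive. These theorems do not replace the exponentially small asymptotics known for analytic $V$ when every $\lambda_k$ is large.

## 2. Adiabatic frames

Put $\tau_j=\begin{pmatrix}0&i^j\\(-i)^j&0\end{pmatrix}$, so that $\tau_0=\sigma_1$ and $\tau_1=-\sigma_2$. For $j\geq1$ let
$$H_j=\omega_j\sigma_3+q_j\tau_j,\qquad R_j=\exp(i\phi_j\tau_{j+1}/2).$$
Then $R_j^{-1}H_jR_j-iR_j^{-1}R_j'=H_{j+1}$. Hence the propagator $U_L$ of $iy'=H_Ly$ satisfies
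$$U_1(t,t')=G_L(t)U_L(t,t')G_L(t')^{-1},\qquad G_L=R_1\cdots R_{L-1}. \tag{2.1}$$
This construction commutes with translations and positive dilations of time.

Duhamel's formula and unitarity give
$$\Big\|U_L(t,t')-D\Big(\int_{t'}^t\omega_L\Big)\Big\|\le\int_{t'}^t|q_L|. \tag{2.2}$$
Combine (2.1) and (2.2) for $L=2$ with $0\le\omega_2-\omega_1\le q_1^2/\omega_1$. This gives
$$\Big\|U_1(t,t')-D\Big(\int_{t'}^t\omega_1\Big)\Big\|\le\sup_{[t',t]}\Big|\frac{q_1}{\omega_1}\Big|+\int_{t'}^t\Big(\Big|\Big(\frac{q_1}{\omega_1}\Big)'\Big|+\frac{q_1^2}{\omega_1}\Big). \tag{2.3}$$
Inequality (2.3) holds for any smooth real $q_1$ and any smooth $\omega_1>0$.

We need two symmetries.

**(S1)** Replacing $V$ by $-V$ changes the sign of every $q_j$ and preserves every $\omega_j$. So it conjugates $U_L$ and $S$ by $\sigma_3$.

**(S2)** Let $n=1$ and $t_1=0$. The map $\psi(t)\mapsto\overline{\psi(-t)}$ sends solutions for $V(t)$ to solutions for $V(-t)$. The new propagator is $\overline{U_1(-t,-t')}=U_1(-t',-t)^{\mathsf T}$, so the new scattering matrix is $S^{\mathsf T}$.

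Put $e_1=h+\eta(h)$, and $e_L=h^{L-1}$ for $L\ge2$.

**Lemma 6.** *Let $\mathcal I$ be a fixed interval, possibly unbounded, with $\inf_{\mathcal I}|V|>0$. If $L\ge2$, assume $V^{(j)}\in L^1$ for all $j\ge1$. Then*
$$U_L(t,t')=D\Big(\int_{t'}^t\omega_L\Big)+O(\varepsilon e_L)$$
*uniformly for $t,t'\in\mathcal I$ and $\varepsilon,h\in(0,1]$. Also $G_L(t)\to I$ as $t\to\pm\infty$.*

*Proof.* Let $L=1$. In the definition of $\eta$ we may restrict to $\|w\|_1\le2\|V'\|_1$, by comparison with $w=0$. Replace $V'$ by such a $w$ in the formula for $q_1$. By Duhamel's formula this changes $U_1$ by $O(\varepsilon\|V'-w\|_1)$. For the modified system, the right side of (2.3) is at most
$$C\varepsilon h\big(\|w\|_\infty+\|w'\|_1+\|w\|_\infty\|V'\|_1+\|w\|_\infty\|w\|_1\big)\le C\varepsilon h\|w'\|_1 .$$
Now take the infimum over $w$.

Let $L\ge2$. Let $\mathcal B$ be the algebra of families of functions on $\mathcal I$ whose derivatives of each order $\geq 0$ are bounded uniformly in $\varepsilon,h$. Let $\mathcal A\subset\mathcal B$ be the ideal for which these derivatives are also uniformly bounded in $L^1$. Induction in (1.6) gives
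$$h\omega_j\in\mathcal B,\qquad h\omega_j\ge c>0,\qquad q_j\in\varepsilon h^{j-1}\mathcal A,\qquad\phi_j\in\varepsilon h^j\mathcal A.$$
The estimate follows from (2.2). Finally $\phi_j\to0$ at infinity, because $\phi_j$ and $\phi_j'$ are integrable there. ∎

## 3. One crossing

Fix $m\ge1$, $K\ge1$, and a smooth $g>0$ with $g(0)=1$ and $g-1$ compactly supported. In this section the notation $\omega_j,q_j,U_L,\dots$ refers to
$$i\psi'=(W\sigma_3+\lambda\sigma_1)\psi,\qquad W(s)=s^mg(\delta s), \tag{3.1}$$
in the parameter range $|\delta|\le1$, $\lambda>0$, $\lambda|\delta|^m\le K$.

Let $s_0=1$ if $\lambda\le1$, and $s_0=0$ if $\lambda>1$. Let $\hat\omega_L=\omega_1$ for $|s|<s_0$, and $\hat\omega_L=\omega_L$ otherwise. Put
$$\Theta_L(s)=\int_0^s\hat\omega_L,\qquad Z_L(s,s')=D(\Theta_L(s))^{-1}U_L(s,s')D(\Theta_L(s')),$$
and $T_L(\delta,\lambda)=Z_L(+\infty,-\infty)$. Thus $T_1(0,\lambda)$ is the scattering matrix of (1.3). Let $J_m=I$ for even $m$ and $J_m=J$ for odd $m$.

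**Proposition 7.** *(i) For each $N\geq1$ and all large $L$, the matrix $T_L$ is $C^N$ in $\delta$. For $0\le l\le N$,*
$$\partial_\delta^l(T_L-J_m)=O(\lambda)\quad(\lambda\le1),\qquad\partial_\delta^l(T_L-I)=O(\lambda^{-N})\quad(\lambda>1).$$

*(ii) Corresponding entries of $T_1$ and $T_L$ have equal moduli. The function $|(T_1)_{21}|^2$ is smooth and even in $\delta$.*

*(iii) $T_1$ is $C^1$ in $\delta$, and $\partial_\delta T_1=O(\min(\lambda,\lambda^{-1}))$.*

*Proof.* **Step 1: symbol estimates.** On $|s|\ge s_0$ put $\rho=\max(|s|,\lambda^{1/m})$. Then $\rho\ge\rho_0:=\max(1,\lambda^{1/m})$, and
$$\int_{|s|\ge s_0}\rho^{-\nu}ds\le C_\nu\,\rho_0^{1-\nu}\qquad(\nu>1). \tag{3.2}$$
Write $f\in\Sigma^\nu$ if $|\partial_\delta^l\partial_s^kf|\le C_{lk}\rho^{\nu+l-k}$ on $|s|\geq s_0$ for all $l,k\geq 0$, uniformly in the parameters. Orders add under multiplication. A smooth function of an element of $\Sigma^0$ lies in $\Sigma^0$. If $f\in\Sigma^\nu$ and $f\ge c\rho^\nu$, then $f^\beta\in\Sigma^{\beta\nu}$ for real $\beta$.

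The derivative $\partial_\delta^l\partial_s^k[g(\delta s)]$ is a linear combination of the terms $s^{l-j}\delta^{k-j}g^{(l+k-j)}(\delta s)$ with $0\le j\le\min(k,l)$. Where a derivative of $g$ is nonzero at $\delta s$, we have $|\delta s|\le C$. Since also $|\delta|\lambda^{1/m}\le K^{1/m}$, we have $|\delta|\le C/\rho$ there. Hence $g(\delta s)\in\Sigma^0$.

It follows that $W,\lambda,\omega_1\in\Sigma^m$, that $\omega_1\ge c\rho^m$, and that $q_1=-\lambda W'/(2\omega_1^2)\in\lambda\Sigma^{-m-1}$. Induction in (1.6) gives $\omega_j\in\Sigma^m$, $\omega_j\ge\omega_1$, and
$$q_j\in\lambda\Sigma^{-j(m+1)},\qquad\phi_j\in\lambda\Sigma^{-j(m+1)-m},\qquad\omega_{j+1}-\omega_j=\frac{q_j^2}{\omega_{j+1}+\omega_j}\in\lambda^2\Sigma^{-3m-2}. \tag{3.3}$$
In particular $T_L$ exists, and $G_L\to I$ at infinity.

We also need the following estimate, valid for all $s$:
$$\big|\partial_\delta^l(\omega_1-|W|)\big|\le C_l|s|^l\min(\lambda,\lambda^2|s|^{-m}). \tag{3.4}$$
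To prove it, write $\omega_1-|W|=\lambda\,\Xi(|W|/\lambda)$ with $\Xi(x)=\sqrt{1+x^2}-x$. Then use $|(x\partial_x)^j\Xi|\le C_j\min(1,1/x)$, together with $\partial_\delta^j\log|W|=O(|s|^j)$ for $j\ge1$.

**Step 2: the region $|s|\ge s_0$.** There $Z_L$ is generated by $A=q_LD(\Theta_L)^{-1}\tau_LD(\Theta_L)$. Step 1 gives $\partial_\delta^l\Theta_L=O(\rho^{m+1+l})$. Therefore
$$\|\partial_\delta^lA\|\le C\lambda\rho^{-L(m+1)+N(m+2)}\qquad(l\le N).$$
Take $L$ with $L(m+1)-N(m+2)\ge m(N+1)+1$. By (3.2), the integral $\Lambda$ of this majorant is $O(\min(\lambda,\lambda^{-N}))$.

The $\delta$-derivatives of order at most $N$ of the $j$-th term of the Dyson series are bounded by $j^N\Lambda^j/j!$. Hence
$$Z_L(+\infty,s_0)-I\quad\text{and}\quad Z_L(-s_0,-\infty)-I\quad\text{are }O(\min(\lambda,\lambda^{-N}))\text{ in }C^N_\delta .$$
This proves (i) for $\lambda>1$.

**Step 3: the interval $[-1,1]$ for $\lambda\le1$.** Let $U$ be the propagator of (3.1). Then
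$$Z_L(1,-1)=D(\Theta_1(1))^{-1}G_L(1)^{-1}R_0(1)^{-1}\,U(1,-1)\,R_0(-1)G_L(-1)D(\Theta_1(-1)).$$
Each factor is bounded in $C_\delta^N$ and differs from its limit at $\lambda=0$ by $O(\lambda)$ in $C^N_\delta$. For $\Theta_1$ this follows from (3.4), and for $G_L$ from (3.3). The matrices $R_0(\pm1)$ and $U(1,-1)$ are smooth in $(\delta,\lambda)\in[-1,1]\times[0,1]$.

At $\lambda=0$ the product equals
$$D\Big(-\int_0^1W\Big)\,D\Big(\int_{-1}^1W\Big)\,J_m\,D\Big(-\int_{-1}^0|W|\Big)=J_m,$$
because $D(x)J=JD(-x)$. This completes (i).

**Step 4: return to $T_1$.** By (2.1),
$$T_1=D(\chi_+)T_LD(\chi_-),\qquad\chi_\pm=\int_{\pm s\ge s_0}(\omega_L-\omega_1)\,ds.$$
This gives the equality of moduli. Since $N$ is arbitrary, it also gives the smoothness in (ii). Evenness follows from (S1) and (S2), because $\delta\mapsto-\delta$ replaces $W(s)$ by $(-1)^mW(-s)$.

By (3.2) and (3.3), $\partial_\delta\chi_\pm=O(\lambda^2\rho_0^{-3m})=O(\min(\lambda^2,\lambda^{-1}))$. Together with (i), this proves (iii). ∎

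## 4. Proofs of Theorems 1 and 2

Choose $r>0$ so small that the intervals $[t_k-r,t_k+r]$ are disjoint. Near each of them write
$$V(t)=\varsigma_kc_k(t-t_k)^{m_k}g_k(t-t_k),$$
with $g_k$ extended to $\mathbb R$ as in Section 3. Choose $h_0\le1$ so that $\delta_k\le\min(1,r)$ for $h\le h_0$.

Up to the sign $\varsigma_k$, the substitution $t=t_k+\delta_ks$ turns (1.1) on this interval into (3.1), with $(m,\delta,\lambda)=(m_k,\delta_k,\lambda_k)$. These parameters are admissible, since $\lambda\delta^m=\varepsilon/c_k$. Let $T^{(k)}$ be the corresponding matrix $T_L(\delta_k,\lambda_k)$, conjugated by $\sigma_3$ if $\varsigma_k=-1$.

Consider the tail factors $Z_L(+\infty,r/\delta)$ and $Z_L(-r/\delta,-\infty)$. For $L\geq2$, (2.2) and (3.3) show that they differ from $I$ by
$$O(\lambda\delta^{L(m+1)-1})=O(\varepsilon h^{L-1}).$$
For $L=1$, (2.3) gives instead $O(\lambda\delta^{2m+1}+\lambda^2\delta^{3m+1})=O(\varepsilon h)$. Thus, in the original variable,
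$$U_L(t_k+r,t_k-r)=D\Big(\int_{t_k}^{t_k+r}\hat\omega_L\Big)\,T^{(k)}\,D\Big(\int_{t_k-r}^{t_k}\hat\omega_L\Big)+O(\varepsilon e_L).$$

Apply Lemma 6 on the $n+1$ complementary intervals and multiply. All factors are unitary, so the errors add. Since $G_L\to I$ at infinity, we obtain
$$S=D(\Phi_0^L)T^{(1)}D(\Phi_1^L)\cdots T^{(n)}D(\Phi_n^L)+O(\varepsilon e_L). \tag{4.1}$$

*Proof of Theorem 1.* Take $L=1$. Then $\Phi_0^1=\Phi_n^1=0$, and $\Phi_k^1=\Phi_k$ for $1\le k<n$. Proposition 7(iii) gives
$$\|T^{(k)}-M_k\|\le C\frac{\delta_k\lambda_k}{1+\lambda_k^2}\le C'\frac{\varepsilon h}{\varepsilon^2+h^{2m_k/(m_k+1)}}\le C'\frac{\varepsilon h}{\varepsilon^2+h^{2m_*/(m_*+1)}}=C'\frac{\delta_*\mu}{1+\mu^2}.$$
The last fraction is at least $\varepsilon h/2$. It is at least $\varepsilon/2$ when $\varepsilon^2\le h$. All assertions now follow from (4.1). ∎

*Proof of Theorem 2.* Take $L>N$ large enough for Proposition 7(i). Let $M_{k,j}(\lambda)=\partial_\delta^jT_L(0,\lambda)/j!$, computed with $g_k$ and conjugated by $\sigma_3$ if $\varsigma_k=-1$. By the formulas in Steps 2 and 3, it depends on $g_k$ only through
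$$\partial_\delta^lW|_{\delta=0}=g_k^{(l)}(0)\,s^{m_k+l},\qquad l\le j.$$
Taylor's formula gives $T^{(k)}=M_k^{[N]}+O(\delta_k^N\min(1,\lambda_k))$. Inserting this in (4.1) proves the first assertion.

For $n=1$, apply Proposition 7(i) with $2N$ in place of $N$, and take $L>2N$. When $\lambda\le1$, one entry of the first column of $T_L$ is $O(\lambda)$ in $C_\delta^{2N}$. The squared moduli of the two entries sum to $1$. Consequently, for all $\lambda$,
$$\partial_\delta^{2N}|(T_L)_{21}|^2=O(\min(1,\lambda^2)),\qquad P=|(T_L)_{21}|^2+O\big(h^{2N}\min(1,\lambda^2)\big).$$
Expand in $\delta$. By Proposition 7(ii), the odd coefficients vanish, the even ones do not depend on $L$, and the constant term is $\mathcal P_m(\lambda)$. ∎

## 5. Proof of Theorem 3

We use rotated subdominant solutions, as in Sibuya [Si]. The link between absence of reflection and $\mathcal{PT}$-symmetric spectra appears in Ahmed–Bender–Berry [ABB]. Step 4 adapts the reality arguments of Dorey–Dunning–Tateo [DDT] and Shin [Sh]. For $m=2$, reality can also be deduced from [DDT].

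Let $m\ge2$ and $p(x)=x^{m+1}/(m+1)$.

**Step 1: a subdominant solution.** For $z\in\mathbb C$, $\operatorname{Re}\kappa\ge0$ and $\kappa\ne0$, consider
$$u'=-\kappa x^mu+zv,\qquad v'=\kappa x^mv-zu. \tag{5.1}$$
For $x\ge X=(1+|z/\kappa|)^{1/m}$, substitute $(u,v)^{\mathsf T}=e^{-\kappa p}(I+Q)f$ with $Q=z\sigma_1/(2\kappa x^m)$. Then
$$f'=\big(\operatorname{diag}(0,2\kappa x^m)+\mathsf A\big)f,\qquad\mathsf A=-(I+Q)^{-1}(zJQ+Q')\in L^1(X,\infty).$$
A solution tends to $(1,0)^{\mathsf T}$ if and only if it is bounded and satisfies
$$f(x)=\binom10-\int_x^\infty\operatorname{diag}\big(1,e^{-2\kappa(p(x')-p(x))}\big)\,\mathsf A(x')f(x')\,dx'.$$
Iteration solves this equation uniquely, with $\|f\|\le\exp\int_X^\infty\|\mathsf A\|$.

So (5.1) has a unique solution $\Psi(x;\kappa,z)$ with $e^{\kappa p}\Psi\to(1,0)^{\mathsf T}$ at $+\infty$. It is entire in $z$, continuous in $\kappa$, and holomorphic in $\kappa$ for $\operatorname{Re}\kappa>0$. Put
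$$\Psi(0;1,z)=(F(z),G(z))^{\mathsf T}.$$
Rescaling $x$ gives $\Psi(0;\kappa,z)=\Psi(0;1,\kappa^{-1/(m+1)}z)$ for $\kappa>0$. By analytic continuation and continuity,
$$\Psi(0;i,\lambda)=\big(F(e^{-i\theta}\lambda),\,G(e^{-i\theta}\lambda)\big)^{\mathsf T}. \tag{5.2}$$

Now let $\kappa=1$. Uniqueness shows that $F$ is even, $G$ is odd, and $F(0)=1$. The functions $F$ and $G$ have no common zero. Integrating $(e^{-p}v)'=-ze^{-p}u$ gives $G'(0)=\int_0^\infty e^{-2p}=\alpha_m$.

We have $\int_X^\infty\|\mathsf A\|\le CX^{m+1}$. With Gronwall's inequality on $[0,X]$, this shows that $F$ and $G$ have order at most $1+1/m<2$. We will use the following consequence of Hadamard's theorem: an even or odd entire function of order less than $2$, not identically zero, equals $Cz^d\prod(1-z^2/\zeta^2)$. The product runs over its pairs $\pm\zeta$ of nonzero zeros.

Integrating $(v\bar u)'=\bar z|v|^2-z|u|^2$ gives
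$$\operatorname{Im}\big(G(z)\overline{F(z)}\big)=\operatorname{Im}z\int_0^\infty(|u|^2+|v|^2)\,dx. \tag{5.3}$$
So $G/F$ preserves the upper and lower half-planes. It therefore takes real or infinite values only on $\mathbb R$, and with multiplicity one. Hence $FG$ and $F^2-G^2$ have only real, simple zeros.

**Step 2: the amplitudes.** If $(u,v)^{\mathsf T}=\Psi(\,\cdot\,;i,\lambda)$, then $Y_+=e^{-i\vartheta}(u,iv)^{\mathsf T}$ solves (1.3). So does $Y_-(s)=\sigma_1^m\overline{Y_+(-s)}$. The function $\Theta_1$ is odd, and $\Theta_1=p+\vartheta+o(1)$ at $+\infty$. Therefore
$$e^{i\Theta_1}R_0^{-1}Y_\pm\to(1,0)^{\mathsf T}\qquad\text{as }s\to\pm\infty.$$
By (1.2), $Y_-=a_mY_++b_mJ\overline{Y_+}$. Thus $a_m=\overline{Y_+}^{\mathsf T}Y_-$ and $b_m=\det(Y_+,Y_-)$.

Write $F_\pm=F(e^{\pm i\theta}\lambda)$ and $G_\pm=G(e^{\pm i\theta}\lambda)$. Evaluating at $s=0$ by (5.2), we find
$$\begin{aligned}a_m&=e^{2i\vartheta}(F_+^2-G_+^2),&b_m&=-i(F_-G_++F_+G_-)&&(m\text{ even}),\\a_m&=-2ie^{2i\vartheta}F_+G_+,\quad&b_m&=F_+F_--G_+G_-&&(m\text{ odd}).\end{aligned} \tag{5.4}$$
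In particular $b_m$ is entire. Since $\|Y_+\|=1$, analytic continuation also gives
$$F_+F_-+G_+G_-=1\qquad(\lambda\in\mathbb C). \tag{5.5}$$

**Step 3: the formula for $a_m$.** The operator $\mathcal H_m=(\partial_x+x^m)(-\partial_x+x^m)$ has discrete spectrum and is in the limit-point case at both ends. It is strictly positive, because $e^p\notin L^2$.

For $\kappa=1$ and $z\ne0$, the map $(u,v)\mapsto v$ is a bijection from solutions of (5.1) to solutions of $\mathcal H_mv=z^2v$. From the solution $(u,v)$ decaying at $+\infty$ we get one decaying at $-\infty$. It is $(v(-x),u(-x))$ for even $m$, and $(u(-x),-v(-x))$ for odd $m$.

The determinant of these two solutions is $F^2-G^2$ for even $m$ and $-2FG$ for odd $m$. Its nonzero zeros are therefore exactly $\pm\sqrt{E_j}$, and they are simple by Step 1. Hadamard's theorem and (5.4) give the formulas for $a_m$.

**Step 4: the zeros of $b_m$.** Put
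$$z_j=ze^{-2ij\theta},\qquad y_j=\sigma_1^j\big(F(z_j),\,iG(z_j)\big)^{\mathsf T}\ne0,\qquad w_k(z)=\det(y_0,y_k).$$
The definitions, (5.5) and (5.4) give
$$\det(y_j,y_{j+k})=(-1)^jw_k(z_j),\qquad w_1=1,\qquad w_m(e^{-i\theta}\lambda)=b_m(\lambda). \tag{5.6}$$
Let $1\le k\le m$, so that $0<2k\theta<\pi$. For odd $k$, the function $w_k$ is even and $w_k(0)=1$. For even $k$, it is odd and $w_k'(0)=i\alpha_m(e^{-2ik\theta}-1)\ne0$.

*Claim. Every nonzero zero of $w_k$ is simple and satisfies $\xi:=z_0z_k<0$.*

We use induction on $k$. The case $k=1$ is empty. For $2\le k\le m$ define
$$\mathsf B=\frac{(FG)(z_k)}{(FG)(z_0)}\cdot\frac{w_{k-1}(z_0)}{w_{k-1}(z_1)}.$$
By Step 1, $FG=\alpha_mz\prod_l(1-z^2/x_l)$ with $x_l>0$. This product is not empty, since otherwise $F=1$ and $G=\alpha_mz$, contradicting (5.5). By the induction hypothesis,
$$w_{k-1}(z)=Cz^d\prod_l\big(1+z^2e^{-2i(k-1)\theta}/x_l'\big),\qquad x_l'>0.$$
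Hence $\mathsf B$ is a unimodular constant times a nonempty convergent product of factors
$$\frac{1-\xi/\zeta}{1-\xi/\bar\zeta},\qquad\text{where }\zeta=x_le^{2ik\theta}\ \text{ or }\ \zeta=-x_l'e^{-2i\theta}.$$
Every such $\zeta$ lies in the upper half-plane. So $|\mathsf B|=1$ only for real $\xi$, and for real $\xi$ we have
$$\frac{d}{d\xi}\log\mathsf B=2i\sum_\zeta\frac{\operatorname{Im}\zeta}{|\xi-\zeta|^2}\neq0. \tag{5.7}$$

Let $z^*\ne0$ be a zero of $w_k$ of multiplicity $\nu$. Write $\equiv$ for equality modulo $(z-z^*)^\nu$. Then $y_0\equiv c\,y_k$ for some function $c$ that is holomorphic and nonzero near $z^*$.

Multiplying the two components gives $(FG)(z_0)\equiv c^2(FG)(z_k)$. Neither side vanishes at $z^*$, because $z_0$ and $z_k$ cannot both be real. Taking determinants with $y_{k-1}$ and with $y_1$, and using (5.6), gives
$$w_{k-1}(z_0)\equiv(-1)^kc,\qquad 1\equiv c\,w_{k-1}(z_1).$$
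Therefore $\mathsf B\equiv(-1)^k$. So $\xi$ is real at $z^*$, and (5.7) forces $\nu=1$.

It remains to exclude $\xi>0$. In that case $z_k=\bar z_0\notin\mathbb R$. For a vector $y=(y^{(1)},y^{(2)})$ consider $\operatorname{Re}\big(\overline{y^{(1)}}y^{(2)}\big)$. This quantity is invariant under $\sigma_1$, and its sign is invariant under multiplication of $y$ by a nonzero scalar. By (5.3), its sign for $y_j$ is that of $-\operatorname{Im}z_j$. The signs for $y_0$ and $y_k$ are thus opposite, which contradicts $y_0=cy_k$. This proves the claim.

For $k=m$ and $z=e^{-i\theta}\lambda$ we have $\xi=-\lambda^2$. So all zeros of $b_m$ are real and simple. Hadamard's theorem and the behaviour of (5.4) at $\lambda=0$ give the product formulas for $b_m$. By Proposition 7(i) and (ii), $b_m(\lambda)\to0$ as $\lambda\to+\infty$. Hence $b_m$ is not a polynomial, and the product is infinite. ∎

## 6. Proofs of the corollaries

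*Proof of Corollary 4.* Put $\mathcal E=\mu^2+\delta_*$. If $m_k\ge2$, let $\vartheta_k$ be the value of $\vartheta$ at $(m_k,\lambda_k)$. If $m_k=1$, let $\vartheta_k=0$. In the latter case $\lambda_k\le C\mu h^{1/6}$, so
$$\lambda_k^2\big(1+|\log\lambda_k|+|\log h|\big)\le C(\mu^2+h^{1/3})\le C\mathcal E. \tag{6.1}$$

We first show that
$$\Phi_k=\frac1h\int_{t_{k+1}}^{t_k}|V|+\vartheta_k+\vartheta_{k+1}+O(\mathcal E). \tag{6.2}$$
At distance at least $r$ from the zeros, $\omega_1-|V|/h=O(\varepsilon^2/h)=O(\mu^2)$. Each side of a zero contributes the integral of $\omega_1-|W|$ over $0\le\pm s\le r/\delta$, in the notation of Section 3. For $m=1$ this is $O(\mathcal E)$, by (3.4) and (6.1). For $m\ge2$, (3.4) shows that it differs from $\vartheta=\int_0^\infty(\sqrt{s^{2m}+\lambda^2}-s^m)\,ds$ by at most
$$C\delta\int_0^{r/\delta}s\min(\lambda,\lambda^2s^{-m})\,ds+C\int_{r/\delta}^\infty\lambda^2s^{-m}ds\le C(\delta\lambda+\lambda^2)\le C\mathcal E.$$
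This proves (6.2).

Set $t_0=+\infty$ and $t_{n+1}=-\infty$. Let $\mathsf C_k=I$ if $V>0$ on $(t_{k+1},t_k)$, and $\mathsf C_k=J$ otherwise. Put
$$N_k=\mathsf C_{k-1}D(\vartheta_k)M_kD(\vartheta_k)\mathsf C_k^{-1}\in SU(2).$$
With $a=e^{-2i\vartheta_k}a_{m_k}(\lambda_k)$ and $b=b_{m_k}(\lambda_k)$, the first column of $N_k$ is as follows.

| | $\varsigma_k=1$ | $\varsigma_k=-1$ |
|---|---|---|
| $m_k$ even | $(a,\ b)$ | $(\bar a,\ -\bar b)$ |
| $m_k$ odd | $(\bar b,\ -\bar a)$ | $(b,\ a)$ |

By Theorem 3, or by (1.4) and (6.1) when $m_k=1$, in all cases
$$(N_k)_{11}=1+O(\mu^2),\qquad(N_k)_{21}=-i\gamma_k\lambda_k+O(\mu\mathcal E).$$

The product in Theorem 1 equals $D(-\vartheta_1)\mathsf C_0^{-1}\,\mathcal N\,\mathsf C_nD(-\vartheta_n)$. Here, by (6.2),
$$\mathcal N=N_1D(\varphi_1)\cdots D(\varphi_{n-1})N_n,\qquad\varphi_k=\frac1h\int_{t_{k+1}}^{t_k}V+O(\mathcal E).$$
We have $\mathsf C_0=\mathsf C_n$ exactly when $\sum m_k$ is even. Since $\varepsilon^2\le h$, Theorem 1 gives $\widetilde P^{1/2}=|\mathcal N_{21}|+O(\delta_*\mu)$.

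Every term of $\mathcal N_{21}$ contains an odd number of off-diagonal entries. The terms with three or more are $O(\mu^3)$. Hence
$$\widetilde P^{1/2}=\Big|\sum_k\gamma_k\lambda_k\exp\Big(\frac{2i}h\int_{t_k}^{t_1}V\Big)\Big|+O(\mu\mathcal E).$$
Squaring completes the proof. ∎

*Proof of Corollary 5.* (a) If $m_j<m$ then $\lambda_j\to0$, and if $m_j>m$ then $\lambda_j\to\infty$. By Proposition 7, each $M_j$ with $j\ne k$ is within $o(1)$ of a diagonal or antidiagonal unitary matrix. The antidiagonal case occurs exactly when $m_j$ is odd and less than $m$. Apply Theorem 1.

(b) By (S1) and (S2), $S_{21}$ is imaginary for even $V$ and real for odd $V$. It is continuous in $\varepsilon>0$, by dominated convergence in the Dyson series. By Theorem 1 it tends to $\varsigma_1b_m(\lambda_1)$, locally uniformly in $\lambda_1$. Since $\ell_j$ is a simple zero of $b_m$, the intermediate value theorem gives the result. ∎

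## 7. Optimality

Let $P^0$ be the squared modulus of the $(2,1)$ entry of the product in Theorem 1.

**Proposition 8.** *For every $m\ge2$ there are $\lambda>0$ and a function $V$ satisfying (H), constant near $\pm\infty$ and with $m_*=m$, such that along $\varepsilon=\lambda h^{m/(m+1)}$,*
$$\limsup_{h\to0}\,h^{-\frac1{m+1}}|P-P^0|>0.$$

*Proof.* Take $n=2$, $m_1=m_2=m$, $c_1=c_2=1$, $g_1'(0)\ne0$ and $g_2\equiv1$. Let $(A,B)$ be the first column of $T_1(\delta,\lambda)$ for $g_1$. By (4.1),
$$P=|Ba_m|^2+|Ab_m|^2+2\varsigma_1\varsigma_2\operatorname{Re}\big(AB\,a_m\overline{b_m}\,e^{-2i\Phi_1}\big)+O(h).$$
The functions $|A|^2$ and $|B|^2$ are smooth and even in $\delta=h^{1/(m+1)}$. Therefore
$$P-P^0=2\varsigma_1\varsigma_2\,\delta\operatorname{Re}\big(\partial_\delta(AB)(0,\lambda)\,a_m\overline{b_m}\,e^{-2i\Phi_1}\big)+o(\delta).$$
The phase $\Phi_1$ is continuous in $h$ and tends to infinity. By Theorem 3, $|a_mb_m|\asymp\lambda$ for small $\lambda$. So it suffices to show that $\partial_\delta(AB)(0,\lambda)$ does not vanish for all small $\lambda$.

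Consider $D(\Theta_1(1))\,T_1\,D(\Theta_1(-1))^{-1}$. This is the scattering matrix with phases based at $s=\pm1$. It is the product of $D(\chi_\pm)$, $U_L(1,-1)$, and two Dyson series involving only $|s|\ge1$.

For $|s|\ge1$ and $0\le\lambda\le1$, all $\lambda$-derivatives of $W^2+\lambda^2$ lie in $\Sigma^{2m}$. Hence (3.3) remains true after any number of $\lambda$-derivatives, with the prefactors $\lambda$ and $\lambda^2$ dropped. The proof of Proposition 7, with $L$ arbitrarily large, then shows that this matrix and its first $\delta$-derivative are smooth in $\lambda\in[0,1]$. The same holds for the product of the two entries of its first column, which is
$$\Omega=e^{2i\Theta_1(-1)}AB.$$

Suppose $\partial_\delta(AB)(0,\lambda)=0$ for all small $\lambda$. Then, at $\delta=0$,
$$\partial_\delta\Omega=2ig_1'(0)\,\mathcal J(\lambda)\,\Omega,\qquad \mathcal J(\lambda)=\int_0^1\frac{s^{2m+1}\,ds}{\sqrt{s^{2m}+\lambda^2}}.$$
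The function $\Omega(0,\lambda)$ has a simple zero at $\lambda=0$, and $\mathcal J$ is bounded. So $\mathcal J$ would be smooth up to $\lambda=0$. However,
$$\mathcal J(0)-\mathcal J(\lambda)\asymp\int_0^1s^{m+1}\min(1,\lambda^2s^{-2m})\,ds\asymp\begin{cases}\lambda^2\log(1/\lambda),&m=2,\\\lambda^{1+2/m},&m\ge3.\end{cases}$$
This is $o(\lambda)$ but not $O(\lambda^2)$, a contradiction. ∎
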